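# Optimal bounds on quantum discord from the intrinsic degree of coherence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meher *et al.* [JOSA B **37**, 1224 (2020)] bounded the discord $D$ of a two-qubit state by $\sqrt{3/2}\,P_{2\otimes2}$, where $P_{2\otimes2}$ is the intrinsic degree of coherence, and observed numerically that $X$-states obey $D\le P_{2\otimes2}$. In this article, we first prove $D\le P_{2\otimes2}$ for every two-qubit state and find all cases of equality. We also determine the maximum discord exactly for $P_{2\otimes2}\le1/3$, and asymptotically for nearly pure states. Next, for subsystems of any dimension, we prove a sharp inequality for the entropy produced by a random local measurement. Finally, we deduce that every qubit–qudit state satisfies $D\le\sqrt{2N-1}\,P_{2\otimes N}/(2\ln2)$, and that no smaller constant works for all qudit dimensions $N$.

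## 1. Introduction

The degree of polarization measures the coherence of a two-dimensional field without reference to a basis [1]. Its extension to higher dimensions, the intrinsic degree of coherence, depends only on the purity of the state [2]. Quantum discord [4] is much harder to evaluate, because it involves an optimization over measurements. It is therefore useful to know how much discord a given degree of coherence allows.

For two qubits, Meher *et al.* [3] obtained $D\le\sqrt{3/2}\,P_{2\otimes2}$ and left open whether this can be saturated. Their derivation uses a relation between discord and geometric discord that Ref. [5] found numerically. Their random $X$-states satisfied $D\le P_{2\otimes2}$. Earlier, Al-Qasimi and James [6] had proposed from numerical sampling that the discord at fixed purity is maximized by Werner states for $P_{2\otimes2}\le1/3$ and by a two-parameter family otherwise. Related numerical boundaries appear in Ref. [7]. In arbitrary dimensions, discord is known to be at most the relative entropy of purity [8]. For two qubits, however, this gives $D\le\log_2(1+3P_{2\otimes2}^2)$, which exceeds $P_{2\otimes2}$ whenever $P_{2\otimes2}\ge1/3$.

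Our first aim is to prove, for all two-qubit states,

$$D\le P_{2\otimes2}.\tag{1}$$

Along the way we prove the Werner part of the proposal of Ref. [6], and we show that its other part fails for nearly pure states. Our second aim is to go beyond two qubits. We derive a bound valid in all dimensions, which for a measured qubit and an $N$-dimensional partner yields

$$D\le\frac{\sqrt{2N-1}}{2\ln2}\,P_{2\otimes N},\tag{2}$$

with the best constant independent of $N$. The proofs are analytic, and the decimals in them are rounded values of explicit elementary functions.

Section 2 gives the definitions. Section 3 relates the coherence left after a measurement to the spectrum of a two-qubit state. Section 4 derives the two-qubit results, and Sec. 5 treats higher dimensions. Section 6 is a summary.

## 2. Defining the degree of coherence and the discord of a two-particle state

Let $\rho$ be a state of subsystems $A$ and $B$ of dimensions $M$ and $N$, with purity $\mu=\mathrm{Tr}\rho^2$. Its intrinsic degree of coherence is [2,3]

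$$P_{M\otimes N}=\sqrt{\frac{MN\mu-1}{MN-1}}.\tag{3}$$

With $S$ the von Neumann entropy in bits, the discord is [4]

$$D=S(\rho_A)-S(\rho)+\min\sum_ip_iS(\rho_{B|i}).\tag{4}$$

The minimum is over orthonormal bases of $A$, and outcome $i$ has probability $p_i$ and leaves $B$ in the state $\rho_{B|i}$. Generalized measurements can only lower $D$, so our upper bounds hold for them too.

We use two known bounds,

$$D\le S(\rho_A),\qquad D\le\log_2(MN\mu).\tag{5}$$

For the first, purify $\rho$ with a system $E$. Then $\sum_ip_iS(\rho_{B|i})=\sum_ip_iS(\rho_{E|i})\le S(\rho_E)=S(\rho)$. The second follows from Eq. (4) and $S(\rho)\ge-\log_2\mu$.

In Secs. 3 and 4 we take $M=N=2$ and write $P=P_{2\otimes2}$ and $S=S(\rho)$. The eigenvalues of $\rho$ are $\lambda_1\ge\dots\ge\lambda_4$, and

$$z=2(1-\mu)=\tfrac32(1-P^2).$$

## 3. Conditional coherence and the spectrum of a two-qubit state

### A. Discord and conditional coherence

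Let $\mathbf x$ and $\mathbf y$ be the Bloch vectors of $A$ and $B$, with lengths $x$ and $y$, and let $T_{ij}=\mathrm{Tr}(\rho\,\sigma_i\otimes\sigma_j)$. In terms of the Frobenius norm,

$$3P^2=4\mu-1=x^2+y^2+\|T\|^2.$$

If $x=1$, the state is a product and $D=0<P$. We therefore assume $x<1$.

Measure $A$ along a unit vector $\mathbf n$, and put $x_n=\mathbf x\cdot\mathbf n$ and $\mathbf t_n=T^{\mathsf T}\mathbf n$. The outcomes have probabilities $p_\pm=(1\pm x_n)/2$ and leave $B$ with Bloch vectors $\mathbf r_\pm=(\mathbf y\pm\mathbf t_n)/(1\pm x_n)$. The mean squared degree of coherence of these conditional states is

$$u(\mathbf n)=\sum_\pm p_\pm|\mathbf r_\pm|^2=|\mathbf t_n|^2+\frac{|\mathbf y-x_n\mathbf t_n|^2}{1-x_n^2}.\tag{6}$$

Let $u$ be its maximum over $\mathbf n$. Equation (6) gives $u\ge|\mathbf t_n|^2$ for every $\mathbf n$, and $u\ge|\mathbf t_n|^2+y^2$ for $\mathbf n\perp\mathbf x$.

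With $h$ the binary entropy, define $\gamma(t^2)=1-h[(1-t)/2]$ and $k(s)=1-\gamma(1-s)$, so that $k[4a(1-a)]=h(a)$. For $0<s\le1$,

$$k'(s)=\frac{\operatorname{artanh}\sqrt{1-s}}{2\ln2\,\sqrt{1-s}}=\frac1{2\ln2}\int_0^1\frac{dt}{1-t^2+st^2}\le\frac1{2\ln2\,\sqrt s}.\tag{7}$$

We continue $\gamma$ below $0$, and $k$ above $1$, linearly with slope $1/(2\ln2)$. Then $\gamma$ is increasing and convex, with $\gamma(v)\ge v/(2\ln2)$. Likewise $k$ is increasing and concave, with $k(s)\ge s$ on $[0,1]$. The integral in Eq. (7) shows that $s^2k''(s)$ is decreasing on $(0,1)$. Hence $k(s)-k(as)$ is concave on $[0,1]$ whenever $0<a\le1$.

Jensen's inequality applied to Eq. (4) gives

$$D\le2-S-G,\qquad G=\gamma(x^2)+\gamma(u).\tag{8}$$

Passing to a quadratic conditional entropy in this way is a known device [9]. The task is to bound $G$ from below using only the spectrum.

### B. Conditional coherence and the eigenvalues

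Put $\nu=\lambda_1+\lambda_2-\lambda_3-\lambda_4$. We show that

$$3u\ge3P^2-x^2+y^2,\tag{9a}$$

$$u+x^2\ge\tfrac23\nu^2,\tag{9b}$$

$$u+\tfrac12x^2\ge\mu-4\lambda_1\lambda_3.\tag{9c}$$

For Eq. (9a), take an orthonormal frame with two axes perpendicular to $\mathbf x$. Adding the three lower bounds on $u$ gives $3u\ge\|T\|^2+2y^2$, as required.

For Eq. (9b), let $\Pi$ project onto the two leading eigenvectors of $\rho$. A generic two-dimensional subspace is spanned by two product vectors, and by continuity it suffices to treat this case. Local unitaries bring the two vectors to the form

$$(a_0|0\rangle\pm a_1|1\rangle)\otimes(b_0|0\rangle\pm b_1|1\rangle)$$

with real coefficients. Their sum lies in $\mathrm{span}\{|00\rangle,|11\rangle\}$ and their difference in $\mathrm{span}\{|01\rangle,|10\rangle\}$. So $2\Pi-I$ is a real reflection on each of these planes. Writing the angles of the two reflections as $\phi\mp\chi$, we find

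$$\nu=\mathrm{Tr}[\rho(2\Pi-I)]=x_3\cos\phi\cos\chi+y_3\sin\phi\sin\chi+T_{11}\sin\phi\cos\chi+T_{22}\cos\phi\sin\chi .$$

With $t=\max(|T_{11}|,|T_{22}|)$, the Cauchy–Schwarz inequality gives

$$\nu^2\le\left(1+\tfrac12|\sin2\phi\sin2\chi|\right)(x_3^2+y_3^2+t^2).$$

For a measurement along axis $i=1$ or $2$, we have $T_{ii}=\sum_\pm\pm p_\pm(\mathbf r_\pm)_i$ and $y_3=\sum_\pm p_\pm(\mathbf r_\pm)_3$. Therefore $T_{ii}^2+y_3^2\le u$, and Eq. (9b) follows.

For Eq. (9c) we use two copies of the state, as is done for concurrence in Ref. [10]. With $|\psi^-\rangle$ the singlet, let

$$|\Psi_{\mathbf n}\rangle=(\mathbf n\cdot\boldsymbol\sigma\otimes I)|\psi^-\rangle_{AA'}\otimes|\psi^-\rangle_{BB'}.$$

This unit vector is linear in $\mathbf n$ and antisymmetric under exchange of the copies. On the antisymmetric subspace, $\rho\otimes\rho$ has the eigenvalues $\lambda_i\lambda_j$ with $i<j$. Orthogonality to the eigenvector for $\lambda_1\lambda_2$ imposes only two real linear conditions on $\mathbf n$, so some unit $\mathbf n$ satisfies it. Take this direction as axis 3, and choose axis 1 perpendicular to $\mathbf x$. The projector onto $|\Psi_{\mathbf n}\rangle$ is

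$$\tfrac1{16}\,(I+\sigma_1\otimes\sigma_1+\sigma_2\otimes\sigma_2-\sigma_3\otimes\sigma_3)_{AA'}\otimes\Big(I-\sum_j\sigma_j\otimes\sigma_j\Big)_{BB'}.$$

Its expectation value is at most $\lambda_1\lambda_3$, that is,

$$1-y^2+x^2-2x_3^2-|\mathbf t_1|^2-|\mathbf t_2|^2+|\mathbf t_3|^2\le16\lambda_1\lambda_3 .$$

Eliminating $|\mathbf t_3|^2$ through $\|T\|^2=4\mu-1-x^2-y^2$ gives

$$2u\ge|\mathbf t_1|^2+|\mathbf t_2|^2+y^2\ge2\mu-x_3^2-8\lambda_1\lambda_3,$$

which proves Eq. (9c).

We now convert these inequalities into bounds on $G$. Suppose that $u+x^2/2\ge v$ with $v\le0.9$. Since $\gamma'(0.9)<1.39<1/\ln2$, convexity gives

$$G\ge\frac{x^2}{2\ln2}+\gamma(v)-\frac{x^2}2\gamma'(v)\ge\gamma(v),$$

and the last step is strict unless $x=0$. Thus

$$G\ge\gamma(P^2)\quad\text{if }P^2\le0.9,\tag{10a}$$

$$G\ge\kappa\nu^2,\qquad\kappa=\frac1{3\ln2}\approx0.4809,\tag{10b}$$

$$G\ge\gamma(\mu-4\lambda_1\lambda_3)\quad\text{if }\mu\le0.9.\tag{10c}$$

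### C. Entropy and purity

The least entropy $S_{\min}(\mu)$ at a given purity is known [11]. For $1/(j+1)\le\mu\le1/j$, it is attained by the spectrum with $j$ equal eigenvalues, one further eigenvalue not exceeding them, and zeros otherwise.

We also need a bound that is sensitive to the small eigenvalues. For a mixed state, put $\epsilon=1-\lambda_1$ and $q=(\lambda_2,\lambda_3,\lambda_4)/\epsilon$. Let $H$ be the Shannon entropy of $q$, and let $\beta=1-q_1$ and $\xi=2(1-\sum_iq_i^2)\le4/3$. With $z_0=4\epsilon(1-\epsilon)$,

$$S=k(z_0)+\epsilon H,\qquad z_0\le z=z_0+\epsilon^2\xi\le4\epsilon\left(1-\tfrac23\epsilon\right).\tag{11}$$

Put $\zeta=4q_2q_3/\beta^2$, with $\zeta=0$ if $\beta=0$. Then

$$H=k[4\beta(1-\beta)]+\beta k(\zeta)\ge4\beta(1-\beta)+\beta^2\zeta=\xi.$$

Concavity now gives $k(z)\le k(z_0)+k'(z_0)\epsilon^2H$. Using Eq. (7), we obtain

$$S\ge k(z)+\epsilon(1-\eta)H,\qquad\eta=\frac1{4\ln2}\sqrt{\frac{\epsilon}{1-\epsilon}}.\tag{12}$$

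Since $\epsilon\le3/4$, we have $\eta<1$, and in particular $S\ge k(z)$.

## 4. Maximum two-qubit discord and intrinsic degree of coherence

Let $D_{\max}(P)$ be the largest discord among two-qubit states with a given $P$.

### A. The exact maximum for $P\le1/3$

Here $\mu\le1/3$, and the entropy is least for the spectrum $\frac14(1+P,1+P,1+P,1-3P)$. Equations (8) and (10a) give $D\le2-S_{\min}-\gamma(P^2)$.

The Werner state $\frac14(I+P\sum_i\sigma_i\otimes\sigma_i)$ has this spectrum. It also has $x=0$ and $|\mathbf r_\pm|=P$ for every measurement, so it attains the bound. Thus, for $0\le P\le1/3$,

$$D_{\max}(P)=\frac{1+P}4\log_2(1+P)+\frac{1-3P}4\log_2(1-3P)-\frac{1-P}2\log_2(1-P).\tag{13}$$

This function is strictly convex and equals $P$ at $P=0$ and $P=1/3$. Hence $D<P$ in between.

Equality at $P=1/3$ requires $x=0$ and $S=\log_23=-\log_2\mu$. The second condition forces $\rho=(I-|\psi\rangle\langle\psi|)/3$, and the first then forces $|\psi\rangle$ to be maximally entangled.

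### B. The linear bound for $P>1/3$

We show that $D<P$ for $1/3<P<1$, that is, for $0<z<4/3$. By Eq. (8), $P-D\ge S+P+G-2$. We distinguish four ranges of $z$.

**(i) $32/27\le z<4/3$.** Here $1/3<\mu\le11/27$. The tangent to $\gamma$ at $1/9$ has slope $3/4$, and $\gamma(1/9)=5/3-\log_23$. So Eq. (10a) gives

$$P-D\ge S_{\min}(\mu)+P+\mu-\log_23-\tfrac23.\tag{14}$$

The minimizing spectrum is $(b,b,a,0)$ with $a=1-2b$, and

$$\frac{dS_{\min}}{d\mu}=-\frac{\log_2(b/a)}{2(b-a)}.$$

The logarithmic mean $(b-a)/\ln(b/a)=\int_0^1a^tb^{1-t}dt$ is concave in $b$ and has negative slope at $b=1/3$. It therefore decreases as $\mu$ grows, which makes $S_{\min}$ concave. Since $P$ is also concave in $\mu$, so is the right side of Eq. (14).

That side vanishes at $\mu=1/3$. At $\mu=11/27$ we have $S_{\min}=h(1/9)+8/9$ and $P=\sqrt{17}/9$, and it exceeds $0.006$. It is thus positive throughout the range.

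**(ii) $0.84\le z\le32/27$.** Equation (11) gives $\epsilon\ge0.21$. Also $\epsilon\le5/9$, because a spectrum with $\lambda_1<4/9$ is strictly majorized by $(4/9,4/9,1/9,0)$ and so has $\mu<11/27$. On this interval of $\epsilon$ we have $\eta\le\epsilon$.

Since $\nu=1-2\epsilon\beta$, Eqs. (10b) and (12) give

$$P-D\ge L(z)+\epsilon(1-\eta)H-4\kappa\epsilon\beta(1-\epsilon\beta),\tag{15}$$

where $L(z)=k(z)+\sqrt{1-2z/3}+\kappa-2$.

For $\beta\le1/2$, insert $H\ge4\beta(1-\beta)$. The last two terms of Eq. (15) then form a quadratic in $\beta$ that vanishes at $0$ and is concave, because $1-\eta>\kappa\epsilon$. For $\beta\ge1/2$, insert $H\ge-\log_2(1-\beta)\ge2\beta$. The resulting expression has $\beta$-derivative at least $(2-4\kappa)\epsilon(1-\epsilon)>0$. The worst case is therefore $\beta=0$ or $\beta=1/2$, and

$$P-D\ge L(z)-\max\{0,d(\epsilon)\},\qquad d(\epsilon)=\epsilon(\eta-\kappa\epsilon+2\kappa-1).$$

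The function $d$ is positive and increasing here, since $d(0.21)>0$ and $d\eta/d\epsilon\ge2\kappa/\sqrt3$. The function $L$ is concave, with $L(32/27)>0.072$. Evaluating both at endpoints gives the table below. The lower bound on $z$ in the second row comes from $z\ge z_0$, and in the third from $\mu\le\lambda_1$.

| Range of $\epsilon$ | $z$ at least | $L(z)$ at least | $d(\epsilon)$ at most |
|---|---|---|---|
| $[0.21,\,3/8]$ | $0.84$ | $0.025$ | $0.023$ |
| $[3/8,\,1/2]$ | $15/16$ | $0.047$ | $0.042$ |
| $[1/2,\,5/9]$ | $1$ | $0.058$ | $0.055$ |

In each row $L>d$, so $D<P$.

**(iii) $0.2\le z\le0.84$.** Put $\theta=\min(1/6,\,4\lambda_1\lambda_3/z)$. Equations (10a) and (10c) both apply, and together they give $G\ge1-k[(\frac12+\theta)z]$. With Eq. (12),

$$P-D\ge J(z)+\epsilon(1-\eta)H,\qquad J(s)=k(s)-k\left[\left(\tfrac12+\theta\right)s\right]+\sqrt{1-2s/3}-1 .$$

For fixed $\theta$, the function $J$ is concave on $[0,1]$ and $J(0)=0$. We have $k(0.84)-k(0.42)+\sqrt{0.44}-1>0.017$ and $k'(0.42)<0.95$. Hence

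$$J(z)\ge\frac z{0.84}J(0.84)\ge(0.02-0.95\,\theta)z .$$

Next, $z\ge4\lambda_1\epsilon$ implies $q_2=\lambda_3/\epsilon\ge\theta$. So $q$ is majorized by $(1-\theta,\theta,0)$, and

$$H\ge h(\theta)\ge6h(1/6)\,\theta\ge3.9\,\theta.$$

Finally, $\lambda_1\ge\mu>1/2$ and $z_0\le0.84$ imply $\epsilon\le0.3$. Then $\eta\le0.44\sqrt\epsilon\le0.1+0.6\epsilon$, and Eq. (11) gives $\epsilon(1-\eta)\ge0.9z/4$. Altogether,

$$P-D\ge(0.02-0.95\,\theta+0.87\,\theta)z>0,$$

because $\theta\le1/6$.

**(iv) $0<z\le0.2$.** Here $1-P=2z/[3(1+P)]<0.35z$. If $x^2\ge z$, Eq. (5) gives $1-D\ge\gamma(x^2)\ge0.72z$. If $x^2<z$, Eqs. (8), (9a) and (12) give

$$1-D\ge k(z)-k\!\left(\frac{2z+x^2}3\right)+\frac{x^2}{2\ln2}\ge k'(0.2)\,\frac{z-x^2}3+0.72x^2\ge0.38z,$$

since $k'(0.2)>1.16$. In both cases $D<P$.

For $P=1$ the state is pure and $D=S(\rho_A)\le1$. We have thus proved that **$D\le P_{2\otimes2}$ for every two-qubit state, with equality exactly for $I/4$, $(I-|\psi\rangle\langle\psi|)/3$ and $|\psi\rangle\langle\psi|$, where $|\psi\rangle$ is maximally entangled.** Because equality occurs at $P=0$ and $P=1$, no concave function of $P$ gives a better bound.

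### C. Nearly pure states

We next show that, as $P\to1$,

$$D_{\max}(P)=1-\frac{1-P}4\log_2\frac1{1-P}+O(1-P).\tag{16}$$

In this limit $1-P=z/3+O(z^2)$ and $\epsilon=z/4+O(z^2)$. For small $s$, $k(s)=\frac s4\log_2\frac1s+O(s)$.

The leading eigenvector of $\rho$ has local Bloch vectors of equal length. Hence $|x-y|\le2\epsilon$ and $x^2-y^2\le4\epsilon x$. If $x\le z^{1/3}$, Eq. (9a) gives $1-u\le2z/3+O(z^{4/3})$, so

$$1-D\ge k(z)-k(1-u)\ge\frac z{12}\log_2\frac1z-O(z).$$

If $x>z^{1/3}$, Eq. (5) gives the larger bound $1-D\ge0.72z^{2/3}$. Conversely, the Werner state $\frac14(I-P\sum_i\sigma_i\otimes\sigma_i)$ has $1-D=S-h[(1-P)/2]$, whose expansion agrees with Eq. (16).

The family proposed in Ref. [6] mixes $(|00\rangle+|11\rangle)/\sqrt2$ with $|01\rangle$ and $|10\rangle$. Near the Bell state it has $u\ge T_{11}^2=(1-\epsilon)^2$. The same estimate then gives a coefficient of at least $3/8$ in place of $1/4$. That family is therefore not extremal for $P$ close to, but below, 1.

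## 5. Discord and intrinsic degree of coherence in higher dimensions

### A. Entropy after a random measurement

For any matrix $X\ge0$, write $s(X)=-\mathrm{Tr}X\ln X$. If $A$ is measured in a Haar-random basis, the mean entropy of the dephased state of $AB$ is

$$\bar s=M\int dv\;s(\langle v|\rho|v\rangle),$$

where $dv$ is the uniform probability measure on unit vectors of $A$. For a pure product state this has the known value [12]

$$c_M=-M\int dv\,|\langle0|v\rangle|^2\ln|\langle0|v\rangle|^2=\frac12+\frac13+\dots+\frac1M .$$

We show that every state satisfies

$$\bar s\le c_M-\ln\frac{e^{-s(\rho_B)}+e^{-s(\rho)}}2.\tag{17}$$

Equality holds, for example, whenever $\rho_A$ is pure.

The proof examines one weak isotropic measurement and then applies a minimum principle. The use of weak steps follows ideas from measurement theory [13] and stochastic localization [14].

We first recall two facts about the Kubo–Mori form (see Ref. [15]),

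$$Q_X(Y)=\int_0^\infty\mathrm{Tr}\left[Y(X+r)^{-1}Y(X+r)^{-1}\right]dr,$$

where $Y$ is Hermitian and all operators are restricted to the support of $X$. The second derivative of $s(X+tY)$ in $t$ is $-Q_{X+tY}(Y)$. Moreover, $Q_X$ decreases with $X$ in the operator order, and $Q_{aX}=Q_X/a$. So, for $-X\le Y\le X$ and $0<\delta<1$,

$$-\frac{\delta^2Q_X(Y)}{1-\delta}\le s(X+\delta Y)+s(X-\delta Y)-2s(X)\le-\frac{\delta^2Q_X(Y)}{1+\delta}.\tag{18}$$

Second, let $\tau$ be a state and $X>0$. Operator concavity of the logarithm gives, for $a>0$,

$$\ln(\tau/a)\le\ln X-I+\frac1a\int_0^\infty(X+r)^{-1}\tau(X+r)^{-1}dr.$$

Taking the expectation in $\tau$ with $a=Q_X(\tau)$ yields

$$\mathrm{Tr}\,\tau(\ln\tau-\ln X)\le\ln Q_X(\tau).\tag{19}$$

This extends to singular $\tau$ by continuity.

Now let $|\psi\rangle_{ABE}$ purify $\rho$. For a matrix $K\ge0$ on $A$, let $X_B(K)$ and $X_E(K)$ be the marginals of the unnormalized vector $K^{1/2}|\psi\rangle$. They are linear in $K$ and have trace $p(K)=\mathrm{Tr}K\rho_A$. Define the continuous function

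$$f(K)=\min_{0\le\alpha\le1}\Big\{\alpha\,s(X_B)+(1-\alpha)\,s(X_E)+p\,[\ln2+\alpha\ln\alpha+(1-\alpha)\ln(1-\alpha)]\Big\}.\tag{20}$$

Let $\Lambda_1,\dots,\Lambda_{M^2}$ be Hermitian matrices with $\mathrm{Tr}\Lambda_a\Lambda_b=\delta_{ab}$. For any function $g$ of $K$, put

$$K_a^\pm=K^{1/2}(I\pm\delta\Lambda_a)K^{1/2},\qquad\Delta g(K)=\sum_a\left[g(K_a^+)+g(K_a^-)-2g(K)\right].$$

Suppose $p>0$. Let $\tau$ be the normalized state of $K^{1/2}|\psi\rangle$, and put $s_B=s(\tau_B)$ and $s_E=s(\tau_E)=s(\tau_{AB})$. Expand $\tau_{AB}=\sum_a\Lambda_a\otimes Y_a$. Then $X_B(K_a^\pm)=p(\tau_B\pm\delta Y_a)$, with $-\tau_B\le Y_a\le\tau_B$. By Eq. (19),

$$\sum_aQ_{\tau_B}(Y_a)=Q_{I\otimes\tau_B}(\tau_{AB})\ge e^{s_B-s_E}.$$

The same holds with $B$ and $E$ exchanged.

The minimum in Eq. (20) is attained at $\alpha=e^{-s_B}/(e^{-s_B}+e^{-s_E})$. Using this $\alpha$ as a trial value at each $K_a^\pm$, we find from Eq. (18) that

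$$\Delta f(K)\le-\frac{\delta^2p}{1+\delta}\left[\alpha e^{s_B-s_E}+(1-\alpha)e^{s_E-s_B}\right]=-\frac{\delta^2p(K)}{1+\delta}.\tag{21}$$

If $p=0$, then $\Delta f(K)=0$ and the final bound still holds.

We compare $f$ with $f_0(K)=-K_{00}\ln K_{00}$. Since $\sum_a\langle w|\Lambda_a|w\rangle^2=\langle w|w\rangle^2$ for every vector $|w\rangle$, the scalar case of Eq. (18) gives

$$\Delta f_0(K)\ge-\frac{\delta^2K_{00}}{1-\delta}.\tag{22}$$

Let $F(K)$ be the Haar average of $(f-f_0)(UKU^\dagger)$ over unitaries $U$. Both $p$ and $K_{00}$ average to $\mathrm{Tr}K/M$. The logarithmic terms produced by rescaling $K$ therefore cancel, and $F(aK)=aF(K)$ for $a>0$. Equations (21) and (22) hold for every choice of the $\Lambda_a$, so they may be averaged. This gives

$$\Delta F(K)\le\frac{2\delta^3}{1-\delta^2}\,\frac{\mathrm{Tr}K}M.\tag{23}$$

Fix $\omega>0$ and put $V(K)=\mathrm{Tr}K^2/\mathrm{Tr}K$. Let $K_*$ minimize $F-\omega V$ over density matrices, with minimum value $m_*$. By homogeneity, $F(K)-\omega V(K)-m_*\mathrm{Tr}K$ is nonnegative for all nonzero $K\ge0$, and it vanishes at $K_*$. Hence

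$$\omega\,\Delta V(K_*)\le\Delta F(K_*)\le O(\delta^3).$$

On the other hand, with $Z_a=K_*^{1/2}\Lambda_aK_*^{1/2}$, direct expansion gives

$$\Delta V(K_*)=2\delta^2\sum_a\|Z_a-(\mathrm{Tr}Z_a)K_*\|^2+O(\delta^4).$$

Letting $\delta\to0$, we see that every $Z_a$ is proportional to $K_*$. So $K_*$ has rank one. All rank-one projectors have the same value of $F$, and letting $\omega\to0$ yields

$$F(I)\ge M\,F(|0\rangle\langle0|).$$

The left side equals $-\ln[(e^{-s(\rho_B)}+e^{-s(\rho)})/2]$. For $K=|v\rangle\langle v|$, the matrices $X_B$ and $X_E$ have the same nonzero spectrum, so $f(K)=s(\langle v|\rho|v\rangle)$. The right side thus equals $\bar s-c_M$. This proves Eq. (17).

### B. Discord of $M\otimes N$ states

In any basis, the dephased state has entropy $-\sum_ip_i\ln p_i+\sum_ip_is(\rho_{B|i})$, and the first sum is at least $s(\rho_A)$. Therefore $D\ln2\le\bar s-s(\rho)$. We also have $s(\rho)-s(\rho_B)\ge-\ln(N\mu)$. Writing

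$$R=\sqrt{MN-1}\,P_{M\otimes N},\qquad1+R^2=MN\mu,$$

we obtain from Eq. (17), for every state,

$$D\ln2\le c_M+\ln\frac2{1+e^{s(\rho)-s(\rho_B)}}\le c_M+\ln\frac{2(1+R^2)}{M+1+R^2}.\tag{24}$$

At $R^2=M-1$, that is, $\mu=1/N$, this reads $D\ln2\le c_M$. The bounds in Eq. (5) guarantee only $\ln M$ there.

The value $c_M$ cannot be lowered uniformly in $N$. To see this, take

$$\rho=\frac1N\sum_{j=1}^N|v_j\rangle\langle v_j|\otimes|j\rangle\langle j|,\tag{25}$$

where the $v_j$ become uniformly distributed as $N\to\infty$, approximating the uniform ensemble of Ref. [12]. These states have $\mu=1/N$, and Eq. (4) gives

$$D\ln2\ge s(\rho_A)-\ln M+\min_{\{e_i\}}\frac1N\sum_{i,j}\left(-|\langle e_i|v_j\rangle|^2\ln|\langle e_i|v_j\rangle|^2\right).$$

Here $s(\rho_A)\to\ln M$. By equicontinuity, the last average tends to $c_M$ uniformly in the basis $\{e_i\}$. Hence $D\ln2\to c_M$.

### C. Discord of qubit–qudit states

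For two qubits, Eq. (1) reads $D\le R/\sqrt3$. This already fails for $N=3$. The normalized projector onto total spin $3/2$ of a spin $1/2$ and a spin $1$ has conditional spectrum $(1/2,1/3,1/6)$ for every measurement. It has $D\approx0.459$, while $R/\sqrt3\approx0.408$.

To find the correct constant, set $M=2$ in Eq. (24). This gives $D\ln2\le R/2-\varphi(R)$, where

$$\varphi(R)=\frac{R-1}2-\ln\frac{2(1+R^2)}{3+R^2},\qquad\varphi'(R)=\frac{(R-1)(R^3+R^2+5R-3)}{2(1+R^2)(3+R^2)}.$$

For $R\ge1/\sqrt3$ the cubic factor is positive, so $\varphi(R)\ge\varphi(1)=0$. For $R\le1/\sqrt3$, Eq. (5) and the convexity of $\ln(1+R^2)$ on $[0,1]$ give

$$D\ln2\le\ln(1+R^2)\le\sqrt3\,\ln(4/3)\,R\le R/2.$$

Thus **every qubit–qudit state satisfies $D\le\sqrt{2N-1}\,P_{2\otimes N}/(2\ln2)$.** The states of Eq. (25) have $R=1$ and $D\to1/(2\ln2)$, so no smaller constant holds for all $N$.

## 6. Summary

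We have proved that the discord of a two-qubit state never exceeds its intrinsic degree of coherence, and we have found all states for which the two are equal. The maximum discord is given exactly by Eq. (13) for $P_{2\otimes2}\le1/3$ and asymptotically by Eq. (16) near the pure states. In arbitrary dimensions, the entropy inequality (17) leads to the bound (24), which is asymptotically attained at purity $1/N$. For a measured qubit it gives the optimal dimension-independent constant in Eq. (2). We have not determined the exact two-qubit maximum for $1/3<P_{2\otimes2}<1$, or the best linear constant for each fixed $N\ge3$.

## References

1. L. Mandel and E. Wolf, *Optical Coherence and Quantum Optics* (Cambridge University Press, 1995).
2. A. S. M. Patoary, G. Kulkarni, and A. K. Jha, J. Opt. Soc. Am. B **36**, 2765 (2019).
3. N. Meher, A. S. M. Patoary, G. Kulkarni, and A. K. Jha, J. Opt. Soc. Am. B **37**, 1224 (2020).
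4. H. Ollivier and W. H. Zurek, Phys. Rev. Lett. **88**, 017901 (2001); L. Henderson and V. Vedral, J. Phys. A **34**, 6899 (2001).
5. D. Girolami and G. Adesso, Phys. Rev. A **83**, 052108 (2011).
6. A. Al-Qasimi and D. F. V. James, Phys. Rev. A **83**, 032101 (2011), arXiv:1007.1814.
7. F. Galve, G. L. Giorgi, and R. Zambrini, Phys. Rev. A **83**, 012102 (2011); D. Girolami, M. Paternostro, and G. Adesso, J. Phys. A **44**, 352002 (2011).
8. A. Streltsov, H. Kampermann, S. Wölk, M. Gessner, and D. Bruß, New J. Phys. **20**, 053058 (2018).
9. T. J. Osborne and F. Verstraete, Phys. Rev. Lett. **96**, 220503 (2006); S. Yu, C. Zhang, Q. Chen, and C. H. Oh, arXiv:1102.1301; N. Gigena and R. Rossignoli, J. Phys. A **47**, 015302 (2014).
10. F. Mintert and A. Buchleitner, Phys. Rev. Lett. **98**, 140505 (2007).
11. P. Harremoës and F. Topsøe, IEEE Trans. Inf. Theory **47**, 2944 (2001); D. W. Berry and B. C. Sanders, J. Phys. A **36**, 12255 (2003).
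12. R. Jozsa, D. Robb, and W. K. Wootters, Phys. Rev. A **49**, 668 (1994).
13. O. Oreshkov and T. A. Brun, Phys. Rev. A **73**, 042314 (2006); E. Shojaee, C. S. Jackson, C. A. Riofrío, A. Kalev, and I. H. Deutsch, Phys. Rev. Lett. **121**, 130404 (2018).
14. R. Eldan, Geom. Funct. Anal. **23**, 532 (2013).
15. L. Gao and C. Rouzé, Arch. Ration. Mech. Anal. **245**, 183 (2022); C. Hirche and M. Tomamichel, Commun. Math. Phys. **405**, 208 (2024).
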